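\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Sone}{{\mathbb S}^1}
\newcommand{\GF}{{\mathcal G}_F}
\newcommand{\Ftwo}{{\mathbb F}_2}

\begin{document}

\title{On Dihedral Representations and the Cohomology of \textit{W}-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field in which $2\ne 0$, and let $\GF$ be its \textit{W}-group.
Adem, Karagueuzian and Min\'a\v{c} proved that $H^*(\GF,\Ftwo)$ contains the
Galois cohomology of $F$, and that for finite $\GF$ it becomes, modulo a regular
sequence, the equivariant cohomology of a torus. We give a short proof of these
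results. Each Steinberg relation makes $\GF$ act on a circle through the symmetries
of a square, and the topological model is obtained by applying the Gysin sequence
to these circles one at a time. The isotropy of the model is read off directly from
the orderings of $F$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:introduction}

The absolute Galois group of a field is seldom accessible to computation, but some
of its small quotients are, and they can retain a great deal of arithmetic.
Min\'a\v{c} and Spira \cite{MS1} studied one such quotient, the \textit{W}-group,
and showed that it carries essentially the same information as the Witt ring. Its
cohomology was described by Adem, Karagueuzian and Min\'a\v{c} \cite{AKM}. The
purpose of this paper is to obtain their description by a shorter and more
elementary route.

We begin by fixing notation. All fields have characteristic different from two.
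Write $\dot F$ for the multiplicative group of $F$, $F_q$ for its quadratic closure
and $G_F$ for $\Gal(F_q/F)$. The \textit{W}-group is
\[
\GF=G_F/G_F^4[G_F^2,G_F].
\]
It fits into a central extension
\[
1\to\Phi\to\GF\to E\to 1,
\]
in which the Frattini subgroup $\Phi$ and the quotient $E=\Hom(\dot F,\Ftwo)$ are
elementary abelian. The description in \cite{AKM} has two parts. The first
\cite[Theorem 3.14]{AKM} holds for every field.

\begin{thm} {\rm \textbf{(\ref{t:galois})}}
Inflation maps the subring ${\mathcal R}\subset H^*(\GF,\Ftwo)$ generated by
$H^1(\GF,\Ftwo)$ isomorphically onto the Galois cohomology $H^*(F,\Ftwo)$.
\end{thm}

The second \cite[Theorem 4.6]{AKM} accounts for the rest of the cohomology when
$\GF$ is finite, by means of a \textsl{topological model}. This is the main theorem
with which we are concerned.

\begin{thm} {\rm \textbf{(\ref{t:model})}}
Suppose that $|\dot F/\dot F^2|=2^n$, and put
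$r=n+\binom n2-\dim H^2(G_F,\Ftwo)$. Then $\Phi$ has rank $r$, and there is a
homomorphism $\rho\colon E\to O(2)^r$ whose action on $X_F=(\Sone)^r$ has these
properties:
\begin{enumerate}
\item it is free if and only if $F$ is not formally real;
\item its isotropy subgroups have order at most two, and the non-trivial ones
correspond bijectively to the orderings of $F$;
\item there is a regular sequence $\zeta_1,\dots,\zeta_r\in H^2(\GF,\Ftwo)$ and an
isomorphism of graded rings
\[
H^*(\GF,\Ftwo)/(\zeta_1,\dots,\zeta_r)\cong H^*_E(X_F,\Ftwo);
\]
\item the subring of $H^*_E(X_F,\Ftwo)$ generated in degree one is isomorphic to
$H^*(F,\Ftwo)$.
\end{enumerate}
\end{thm}

The proof in \cite{AKM} starts from $X_F$. It passes to the crystallographic
fundamental group of the Borel construction, recognizes $\GF$ as a quotient of that
group by classifying central extensions, and compares several spectral sequences.
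Regularity comes from a variant of a theorem of Broto and Henn \cite{BH}, and the
isotropy from the analysis of involutions in \cite{MS2}. We know of no other
proof in the literature.

We start instead from $\GF$. Each Steinberg relation gives a representation of
$\GF$ on the plane, and a basis of relations gives an action on a product of
circles $T$ with $T/\Phi=X_F$. The classes $\zeta_i$ are the second
Stiefel--Whitney classes of these representations. Parts (3) and (4) then both
follow from the fact that a non-zero multiple of a monic quadratic polynomial has
degree at least two. Parts (1) and (2) follow from the fact that $a$ and $1-a$
cannot both be negative. The crystallographic group, the spectral sequence
comparisons, the depth theorem and the results of \cite{MS2} are no longer needed.

Apart from textbook material we quote one result, which \cite{AKM} also takes as
given: the Milnor conjecture (\ref{t:milnor}). For parts (1)--(3) its degree two
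case, Merkurjev's theorem, is enough.

The individual tools have earlier sources. The link between Steinberg relations and
dihedral or cyclic quotients of $\GF$ is in \cite{MS1} and
\cite[Remark 3.8]{AKM}. The first theorem above was reproved and generalized by
Chebolu, Efrat and Min\'a\v{c} \cite{CEM}. Their proof, like the original, compares
five term sequences, a step which the dihedral group lets us omit; the saving there
is smaller than for the second theorem. The injectivity statement in \ref{l:gysin}
is a mod 2 form of the Atiyah--Bott lemma \cite[13.4]{AB}, versions of which appear
in \cite{D}, \cite{GH} and \cite{Ba}, and we prove it with the multiplication map
used in \cite{BH}. Stiefel--Whitney classes serve as regular elements already in
Quillen's work on extra-special groups \cite{Q}, and actions of related Galois
groups on products of spheres occur in \cite[\S 6]{AGKM}. The space $X_F$ is that
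of \cite{AKM}. Our contribution is to put these together into a direct proof.

The paper is arranged as follows: in \S 2 we construct the dihedral representations
and prove the first theorem; in \S 3 we prove a lemma on circle bundles; in \S 4 we
prove the main theorem; in \S 5 we deduce the results of \cite{AKM} on depth and on
involutions; and in \S 6 we comment on the method. From here on all cohomology has
coefficients in $\Ftwo$. Subgroups of profinite groups are closed, and
homomorphisms between profinite groups are continuous.

\section{Preliminaries on \textit{W}-groups}
\label{s:w-groups}

Let ${\mathbb G}$ be the absolute Galois group of $F$, so that
$H^*(F)=H^*({\mathbb G})$. Since $G_F$ is the maximal pro-2 quotient of
${\mathbb G}$, we have
$\GF={\mathbb G}/{\mathbb G}^4[{\mathbb G}^2,{\mathbb G}]$ and
$E={\mathbb G}/{\mathbb G}^2$. Kummer theory gives
\[
H^1(E)=H^1(\GF)=H^1(F)=\dot F/\dot F^2,
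\]
and we write $[a]$ for the class of $a\in\dot F$. The ring $H^*(E)$ is the
symmetric algebra on this space. In particular $H^2(E)$ consists of quadratic
forms on $E=\Hom(\dot F,\Ftwo)$, and $[a][b]$ takes the value
$\sigma(a)\sigma(b)$ at $\sigma$. In this notation the Milnor conjecture \cite{M}
reads:

\begin{theorem}[Merkurjev \cite{Mer} in degree two, Voevodsky \cite{V}]
\label{t:milnor}
The inflation $H^*(E)\to H^*(F)$ is surjective, and its kernel is the ideal
generated by the products $[a][1-a]$ with $a\in F$, $a\ne 0,1$.
\end{theorem}

Let $I_F\subset H^2(E)$ be the span of these products, that is, the kernel in
degree two.

Identify ${\mathbb R}^2$ with ${\mathbb C}$, and consider the subgroups
\[
D=\{z\mapsto\omega z,\ z\mapsto\omega\bar z \mid \omega^4=1\},\qquad
K=\{z\mapsto\pm z,\ z\mapsto\pm\bar z\}
\]
of $O(2)$. Thus $D$ is dihedral of order eight and $K$ is the group of diagonal
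matrices $\diag((-1)^x,(-1)^y)$; we regard $x,y$ as a basis of $H^1(K)$. Replacing
$\omega$ by $\omega^2$ defines a homomorphism $\theta\colon D\to K$, characterized by
\begin{equation}
\label{e:square}
g(z)^2=\theta(g)(z^2).
\end{equation}
The central extension $1\to\{\pm1\}\to D\to K\to 1$ has class $xy$. Indeed a class
in $H^2(K)$ is determined by its restrictions to the three subgroups of order two,
and the extension splits over the two reflections but not over $-1$. Consequently
\emph{a homomorphism to $K$ lifts to $D$ if and only if it pulls $xy$ back to zero.}

\begin{lemma}
\label{l:lift}
Let $u,v\in H^1(E)$ with $uv\in I_F$. Then
$\diag((-1)^u,(-1)^v)\colon\GF\to K$ lifts to a homomorphism $\GF\to D$, and hence
$uv=0$ in $H^2(\GF)$.
\end{lemma}

\begin{proof}
As $uv=0$ in $H^2({\mathbb G})$, there is a lift ${\mathbb G}\to D$. Every square
in $D$ lies in the central subgroup $\{\pm1\}$, so this lift kills
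${\mathbb G}^4[{\mathbb G}^2,{\mathbb G}]$.
\end{proof}

This already gives the first theorem.

\begin{theorem}
\label{t:galois}
Inflation maps the subring ${\mathcal R}\subset H^*(\GF)$ generated by $H^1(\GF)$
isomorphically onto $H^*(F)$.
\end{theorem}

\begin{proof}
Consider the inflations $H^*(E)\to{\mathcal R}\to H^*(F)$. The first is onto. By
\ref{t:milnor} the composite is onto and has kernel $(I_F)$, and by \ref{l:lift}
the first map already kills this ideal.
\end{proof}

Now choose a basis $\{u_iv_i\}$ of $I_F$ from among the products $[a][1-a]$. Put
\[
\rho_i=\diag((-1)^{u_i},(-1)^{v_i})\colon E\to K,
\]
and let $d_i\colon\GF\to D$ be a lift given by \ref{l:lift}. Note that
$d_i(\Phi)\subset\ker\theta=\{\pm1\}$.

\begin{lemma}
\label{l:frattini}
The map $(d_i)\colon\Phi\to\prod_i\{\pm1\}$ is an isomorphism. If
$|\dot F/\dot F^2|=2^n$, the number of factors is
$r=n+\binom n2-\dim H^2(G_F)$.
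\end{lemma}

\begin{proof}
Since $\Phi$ is central and $H^1(E)=H^1(\GF)$, the five term sequence gives an
exact sequence
\[
0\to\Hom(\Phi,\Ftwo)\xrightarrow{\ \delta\ }H^2(E)\to H^2(\GF).
\]
The kernel of the last map contains $I_F$ by \ref{l:lift}, and it lies in $I_F$
because ${\mathbb G}\to E$ factors through $\GF$. So $\delta$ is an isomorphism
onto $I_F$. By naturality $\delta(d_i|_\Phi)=\rho_i^*(xy)=u_iv_i$. Hence the
$d_i|_\Phi$ form a basis of the character group of $\Phi$, which is the first claim.

By \ref{t:milnor}, $\dim I_F=n+\binom n2-\dim H^2(F)$. The inflation
$H^2(G_F)\to H^2(F)$ is onto, again by \ref{t:milnor}, and it is injective by the
five term sequence, as $H^1(F_q)=0$.
\end{proof}

By an \textsl{ordering} we mean a subgroup of index two in $\dot F$ which omits
$-1$ and is closed under addition. By the Artin--Schreier theorem, one exists if
and only if $F$ is formally real. The following observation is classical (compare
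\cite[\S 1]{M} and \cite{MS2}).

\begin{lemma}
\label{l:orderings}
A non-trivial $\sigma\in E$ is a common zero of the forms in $I_F$ if and only if
$\ker\sigma$ is an ordering.
\end{lemma}

\begin{proof}
The condition is that $\sigma(a)=1$ implies $\sigma(1-a)=0$. For an ordering this
holds, since $a$ and $1-a$ are not both negative. Conversely, assume the condition
and pick $a$ with $\sigma(a)=1$. Applying it to $a$ and $a^{-1}$ and using
\begin{equation}
\label{e:minus}
-a=(1-a)/(1-a^{-1}),
\end{equation}
we find $\sigma(-a)=0$, and so $\sigma(-1)=1$. Now $\sigma(p)=0$ gives
$\sigma(-p)=1$, whence $1+p\ne0$ and $\sigma(1+p)=0$. As $p+q=p(1+q/p)$, the
kernel of $\sigma$ is closed under addition.
\end{proof}

\section{Group Cohomology and Circle Bundles}
\label{s:cohomology}

Let $G$ be a finite group acting smoothly on a compact manifold $Y$. We write
$Y_{hG}$ for the Borel construction and $H^*_G(Y)=H^*(Y_{hG})$; this is an algebra
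over $H^*(G)$. If a normal subgroup $N$ acts freely on $Y$, the natural map
$H^*_{G/N}(Y/N)\to H^*_G(Y)$ is an isomorphism.

\begin{lemma}
\label{l:gysin}
Let $V$ be an orthogonal representation of $G$ of real dimension two, with unit
circle $S(V)$, and let $\zeta=w_2(V)\in H^2(G)$. Suppose that a central involution
$c\in G$ acts trivially on $Y$ and as $-1$ on $V$. Then:
\begin{enumerate}
\item[(a)] multiplication by $\zeta$ is injective on $H^*_G(Y)$, and the projection
to $Y$ induces a ring isomorphism $H^*_G(Y)/(\zeta)\cong H^*_G(Y\times S(V))$;
\item[(b)] the ideal $(\zeta)\subset H^*_G(Y)$ contains no non-zero class coming
from $H^*(G/\langle c\rangle)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=\langle c\rangle$, so that $H^*(C)=\Ftwo[t]$. Multiplication
$m\colon C\times G\to G$ is a homomorphism. Since $C$ acts trivially on $Y$, we have
$Y_{h(C\times G)}=BC\times Y_{hG}$, and $m$ induces a ring homomorphism
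\[
m^*\colon H^*_G(Y)\to H^*_G(Y)[t].
\]
Restricting to $1\times G$ shows that $m^*\alpha$ has constant term $\alpha$. The
pullback of $V$ under $m$ is its tensor product with the sign representation of
$C$, so
\[
m^*\zeta=t^2+w_1(V)\,t+\zeta .
\]
This polynomial is monic. Therefore, if $\alpha\ne0$, then
$m^*(\zeta\alpha)=m^*\zeta\cdot m^*\alpha$ has degree at least two in $t$.

In particular $\zeta\alpha\ne0$. The Gysin sequence of the circle bundle
$(Y\times S(V))_{hG}\to Y_{hG}$ thus breaks into short exact sequences
\[
0\to H^{k-2}_G(Y)\xrightarrow{\ \zeta\ }H^k_G(Y)\to H^k_G(Y\times S(V))\to0,
\]
which proves (a). For (b), note that $m$ agrees modulo $C$ with the projection to
$G$. Hence $m^*$ takes a class coming from $G/C$ to a constant polynomial, and such
a class cannot equal $\zeta\alpha$ with $\alpha\ne 0$.
\end{proof}

\section{Topological Models}
\label{s:top-models}

Assume that $|\dot F/\dot F^2|=2^n$. By \ref{l:frattini}, $\GF$ is finite and
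$\Phi$ has rank $r=n+\binom n2-\dim H^2(G_F)$. Let $X_F$ be $(\Sone)^r$ with $E$
acting through $\rho=(\rho_1,\dots,\rho_r)\colon E\to O(2)^r$, and put
$\zeta_i=w_2(d_i)\in H^2(\GF)$.

\begin{theorem}
\label{t:model}
With this notation:
\begin{enumerate}
\item $E$ acts freely on $X_F$ if and only if $F$ is not formally real;
\item the non-trivial isotropy subgroups are exactly the groups
$\langle\sigma\rangle\cong{\mathbb Z}/2$ for which $\ker\sigma$ is an ordering;
\item $\zeta_1,\dots,\zeta_r$ is a regular sequence, and
$H^*(\GF)/(\zeta_1,\dots,\zeta_r)\cong H^*_E(X_F)$ as graded algebras over $H^*(E)$;
\item the subring of $H^*_E(X_F)$ generated in degree one is isomorphic to $H^*(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
An element of $K$ fixes a point of the circle unless it is $-1$. So $\sigma\in E$
fixes a point of $X_F$ if and only if $u_i(\sigma)v_i(\sigma)=0$ for all $i$. By
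\ref{l:orderings}, this means that $\sigma$ is trivial or that $\ker\sigma$ is an
ordering. In the second case $\sigma(-1)=1$, so the homomorphism
$\sigma\mapsto\sigma(-1)$ is injective on every isotropy subgroup. This proves (2),
and (1) follows.

For $0\le i\le r$ let $T_i$ be $(\Sone)^i$ with $\GF$ acting through
$(d_1,\dots,d_i)$, and put $T=T_r$. By \ref{l:frattini}, $\Phi$ acts on $T$ as the
group of all sign changes of the $r$ complex coordinates. This action is free, and
its quotient map is $(z_1,\dots,z_r)\mapsto(z_1^2,\dots,z_r^2)$. By
\eqref{e:square} the induced action of $E$ on the quotient is $\rho$. Thus
$T/\Phi=X_F$, and
\[
H^*_E(X_F)\cong H^*_{\GF}(T).
\]

Let $c_i\in\Phi$ be the element which changes only the $i$-th sign. It is a central
involution, it acts trivially on $T_{i-1}$, and $d_i(c_i)=-1$. By
\ref{l:gysin}(a), $\zeta_i$ is not a zero divisor in $H^*_{\GF}(T_{i-1})$, and
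\[
H^*_{\GF}(T_i)\cong H^*_{\GF}(T_{i-1})/(\zeta_i).
\]
Since $H^*_{\GF}(T_0)=H^*(\GF)$, induction on $i$ gives (3).

By (3), the subring in (4) is the image of $\mathcal R$. Every class in
$\mathcal R$ comes from $E$, and hence from each $\GF/\langle c_i\rangle$. By
\ref{l:gysin}(b), a non-zero class in $\mathcal R$ stays non-zero at each of the
$r$ steps above. Now (4) follows from \ref{t:galois}.
\end{proof}

\section{Formally Real Fields, Depth and Involutions}
\label{s:formally-real}

The proof of the main theorem is complete. We add two consequences, which show how
$\GF$ detects whether $F$ is formally real. In \cite{AKM} they precede the
construction of the model; see Theorems 3.10 and 3.12, Corollary 3.11 and
Theorem 2.2 there.

\begin{corollary}
\label{c:depth}
Suppose that $\dot F/\dot F^2$ is finite. Then $H^*(\GF)$ is a free module over
$\Ftwo[\zeta_1,\dots,\zeta_r]$, with Poincar\'e series $q_F(t)/(1-t^2)^r$, where
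$q_F(t)$ is the Poincar\'e series of $H^*_E(X_F)$.
\begin{enumerate}
\item If $F$ is not formally real, then $q_F(t)$ is a palindromic polynomial of
degree $r$, and $H^*(\GF)$ is Cohen--Macaulay of Krull dimension $r$.
\item If $F$ is formally real, then $H^*(\GF)$ has Krull dimension $r+1$ and depth
$r$ or $r+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $A=H^*_E(X_F)$. The formula for the series follows from \ref{t:model}(3).
Homogeneous lifts of a homogeneous basis of $A$ generate $H^*(\GF)$ over
$\Ftwo[\zeta_1,\dots,\zeta_r]$, and by that formula they do so freely.

In case (1), $A$ is the cohomology of the closed connected flat $r$-manifold
$X_F/E$. So the free module has finite rank, and $q_F(t)$ is palindromic by
Poincar\'e duality.

In case (2), put $s=[-1]$. By \ref{t:model}(2) the index two subgroup
$E_0=\ker s$ acts freely. The Gysin sequence of a double cover embeds $A/sA$ in the
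finite dimensional ring $H^*(X_F/E_0)$, so $A$ is a finitely generated
$\Ftwo[s]$-module. Also $s$ is not nilpotent in $A$, because it restricts to the
polynomial generator in the cohomology of a non-trivial isotropy subgroup. So $A$
has Krull dimension one, and (2) follows from \ref{t:model}(3).
\end{proof}

\begin{corollary}
\label{c:involutions}
Let $F$ be any field with $|\GF|>2$. Then $\GF$ has a non-central involution if and
only if $F$ is formally real.
\end{corollary}

\begin{proof}
Let $g\in\GF$ have image $\sigma\in E$. Then $g^2\in\Phi$ and
$d_i(g^2)=(-1)^{u_i(\sigma)v_i(\sigma)}$. By \ref{l:frattini} and
\ref{l:orderings}, $g^2=1$ if and only if $g\in\Phi$ or $\ker\sigma$ is an
ordering. So all involutions are central when there is no ordering.

Suppose that $\ker\sigma$ is an ordering. It contains a non-square $a$, for
otherwise $|E|=2$, $I_F=0$ and $|\GF|=2$. By \eqref{e:minus},
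$[a][-a]=[a][1-a]+[a^{-1}][1-a^{-1}]$ lies in $I_F$, so \ref{l:lift} gives a
homomorphism $\GF\to D$. It is onto, since $[a]$ and $[-a]$ are linearly
independent and $\ker\theta$ is the Frattini subgroup of $D$. It sends $g$ to a
reflection, because $\sigma(a)=0$ and $\sigma(-a)=1$. Hence $g$ is not central.
\end{proof}

\section{Final Remarks}
\label{s:final-remarks}

The torus $T$ is implicit in \cite{AKM}: its fundamental group is the lattice
denoted there by $2L$. What shortens the proof is that $\GF$ acts on it through
explicit plane representations. The circles can then be added one by one, each with
its own central involution, and no differentials have to be computed.

The appeal to \ref{t:milnor} is not an artifact of the method. Theorem
\ref{t:galois} implies that $H^*(F)$ is generated in degree one, which is the
surjectivity half of the Milnor conjecture. For the model itself, Merkurjev's
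theorem supplies the value of $r$ and the fact that $I_F$ has a basis of products.
It is this last fact which makes the representations two dimensional, so that $X_F$
is a product of circles.

We have not revisited the further results of \cite{AKM} on essential classes,
pythagorean fields and universal \textit{W}-groups, nor the conjecture in \S 7 of
that paper.

\end{document}
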